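# Exact ground state and critical bond strength of the XY model with a chain of π bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of the square-lattice XY model containing a chain of $n$ π bonds of strength $\lambda$, without a variational ansatz. For every $n$ and $\lambda$ it is unique up to a global rotation and reflection, and it follows from a convex minimization. The critical strength for canting is given exactly by the lowest eigenvalue of an $n\times n$ Toeplitz matrix. For long chains $\lambda_c=\mu/(n+2^{-1/2}-\mu)+O(n^{-5/2}\ln^{3/2}n)$, where $\mu=1.15777\ldots$ is the lowest eigenvalue of the half-Laplacian on $(-1,1)$. This derives and refines the fit $\lambda_c\approx1.16/n$ of Kulkarni *et al.* When $\lambda$ is of order $1/n$, the ground state tends to a continuous distribution of fractional vortices. At fixed $\lambda$ it tends to a single pair of half vortices, whose energy and bond angles we obtain.

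## I. Introduction

The classical XY model is defined by

$$H=\sum_{\langle ij\rangle}J_{ij}\,[1-\cos(\phi_i-\phi_j)].\tag{1}$$

It describes planar magnets and arrays of Josephson junctions. We consider it on the infinite square lattice, with $J_{ij}=1$ except on finitely many bonds. A ground state means a global minimizer of $H$. The ferromagnetic state has $H=0$.

Bonds with $J_{ij}=-\lambda<0$, called π bonds, model suitably oriented grain boundaries in $d$-wave superconductors [1]. Following Villain's work on frustration [2], it was found that the ferromagnet becomes unstable at $\lambda=1$ for one such bond, and at $\lambda=\pi/2-1$ for two adjacent parallel ones [3,4]. Later studies have dealt largely with random distributions of these bonds [5]. Half vortices are known in related continuum problems, namely 0–π–0 junctions [6] and boundary vortices [7]. They also occur in XY models with modified bond potentials [8].

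A chain of $n$ parallel π bonds frustrates only the two plaquettes at its ends. Kulkarni, Almaas, Fisher and Stroud [9] proposed that its ground state consists of pairs of fractional vortices. Minimizing numerically over the charges, they found $\lambda_c\approx1.16/n$, with bond angles that grow toward the middle of the chain and approach $\pi$ there. We know of no proof of these findings, and of no earlier determination of the global minimum for general $n$.

To state our results, place the sites at $z=x+iy$ with $x\in\mathbb Z$ and $y\in\mathbb Z+\frac12$. The π bonds cross the line $y=0$ at $x=1,\dots,n$. The frustrated plaquettes are centered at $z_-=\frac12$ and $z_+=n+\frac12$, and $d$ denotes the distance from a site to the nearer of these points. Let $\theta_x=\phi(x,\frac12)-\phi(x,-\frac12)$, and let $E_n(\lambda)$ be the ground-state energy. We prove the following.

**(a)** The ground state is unique up to $\phi\to\pm\phi+\text{const}$. It can be chosen odd in $y$, with $0\le\theta_x<\pi$. The angles $\theta_x$ are nondecreasing in $\lambda$ and toward the middle of the chain.

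**(b)** The ground state is ferromagnetic if and only if $\lambda\le\lambda_c(n)=\kappa_n/(1-\kappa_n)$. Here $\kappa_n$ is the lowest eigenvalue of the $n\times n$ matrix $T_n=(\sigma_{j-l})$, where

$$\sigma_l=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\sigma(k)\cos lk,\qquad \sigma(k)=\frac{|\sin(k/2)|}{\sqrt{1+\sin^2(k/2)}}.\tag{2}$$

As $n\to\infty$,

$$\lambda_c(n)=\frac{\mu}{n+2^{-1/2}-\mu}+O\!\left(n^{-5/2}\ln^{3/2}n\right),\qquad \mu=1.15777388\ldots\tag{3}$$

**(c)** For $\lambda=\Lambda/n$ with $\Lambda>\mu$ fixed, the rescaled ground state converges to a superposition of fractional vortices with a continuous charge distribution. This distribution is determined by Eq. (19) below.

**(d)** Fix $\lambda>0$ and $0<\alpha<1$, and let $U=\frac12\arg[(z-z_+)/(z-z_-)]$ be the phase of two vortices of charges $\pm\frac12$. Uniformly in $n$,

$$\phi=U+O(d^{-\alpha}),\tag{4}$$

$$\pi-\theta_x=\frac{n}{2\lambda\,(x-\frac12)(n+\frac12-x)}+O(d^{-1-\alpha}),\qquad 1\le x\le n.\tag{5}$$

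Moreover, there is a finite constant $\varepsilon(\lambda)$ such that

$$E_n(\lambda)=-2\lambda n+\frac\pi2\ln n+\varepsilon(\lambda)+o(1).\tag{6}$$

Section II reduces the problem to a convex one and proves (a). Section III treats the critical strength (b), and Section IV the vortex structure (c) and (d). Section V discusses what the results imply for fractional flux. Throughout, $C$ and $c$ are positive constants independent of $n$.

## II. Ground State of the XY Model with a Line of Defect Bonds

In this section the bonds crossing $y=0$ may have arbitrary real strengths $K_x$, with $K_x=1$ for all but finitely many $x$. The spins $\mathbf S_i$ may be unit vectors with any number $N\ge2$ of components. The method is as follows.

(1) We fold the lattice along $y=0$ and bound $H$ below by a functional of one angle per site.

(2) We show that this functional has exactly one minimizer.

(3) We unfold the minimizer and deduce its qualitative properties.

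The convexity used in (2) is a lattice form of a familiar device for elliptic equations and for maps into a hemisphere [10]. The folding makes it applicable to a frustrated system.

*Step 1.* For a site $i$ with $y>0$ and mirror image $i'$, put

$$\mathbf p_i=\tfrac12(\mathbf S_i+\mathbf S_{i'}),\qquad \mathbf m_i=\tfrac12(\mathbf S_i-\mathbf S_{i'}).$$

These vectors are orthogonal, with lengths $\cos u_i$ and $\sin u_i$ for some $u_i\in[0,\pi/2]$. For a bond $ij$ in the upper half plane,

$$\mathbf S_i\cdot\mathbf S_j+\mathbf S_{i'}\cdot\mathbf S_{j'}=2(\mathbf p_i\cdot\mathbf p_j+\mathbf m_i\cdot\mathbf m_j)\le2\cos(u_i-u_j).\tag{7}$$

Also $1-\mathbf S_i\cdot\mathbf S_{i'}=2\sin^2u_i$. Write $g(t)=2(1-\cos t)$ and $u_x=u(x,\frac12)$. Then

$$H\ge F(u)\equiv\sum_{\langle ij\rangle,\ y>0}g(u_i-u_j)+2\sum_xK_x\sin^2u_x.\tag{8}$$

Equality holds for the planar configuration $\phi(x,\pm y)=\pm u(x,y)$. Hence $\min H=\min F$.

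*Step 2.* The set of all $u$ with values in $[0,\pi/2]$ is compact under pointwise convergence, and $F$ is lower semicontinuous. A minimizer therefore exists. Since $F(u)\le F(0)=0$, it has $u_x\to0$ as $|x|\to\infty$.

If $u_i=0$ while a neighbor has $u_j>0$, then $\partial F/\partial u_i<0$, which contradicts minimality. Likewise, $u_i=\pi/2$ forces all neighbors to equal $\pi/2$, which is incompatible with $u_x\to0$. Thus either $u\equiv0$ or $0<u<\pi/2$ everywhere. In both cases

$$\mathcal N_i(u)\equiv\sum_{j}\sin(u_i-u_j)=\begin{cases}0,&y>\frac12,\\-K_x\sin2u_x,&y=\frac12,\end{cases}\tag{9}$$

where $j$ runs over the neighbors of $i$ in the upper half plane.

Let $u$ and $v$ be two minimizers, and define

$$\mathbf A_i=\frac{(\cos u_i,\cos v_i)}{\sqrt2},\qquad \mathbf B_i=\frac{(\sin u_i,\sin v_i)}{\sqrt2}.$$

Define $w_i$ by $\cos w_i=|\mathbf A_i|$ and $\sin w_i=|\mathbf B_i|$. Then $\sin^2w_i$ is the mean of $\sin^2u_i$ and $\sin^2v_i$, and

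$$\cos(w_i-w_j)\ge\mathbf A_i\cdot\mathbf A_j+\mathbf B_i\cdot\mathbf B_j=\tfrac12[\cos(u_i-u_j)+\cos(v_i-v_j)].\tag{10}$$

So $F$ is convex in the variables $\sin^2u_i$, and $F(w)\le\min F$. Equality must then hold in (10) on every bond, so the nonzero vectors $\mathbf A_i$ are all parallel. Thus $\cos v_i/\cos u_i$ is constant. Its limit along the row $y=\frac12$ is 1, so $u=v$.

*Step 3.* Any ground state folds onto this minimizer $u$ and saturates (7) on every bond. Hence all the $\mathbf p_i$ point along one unit vector $\mathbf e_1$. If $u\not\equiv0$, all the $\mathbf m_i$ point along one unit vector $\mathbf e_2\perp\mathbf e_1$. Every ground state is therefore

$$\mathbf S(x,\pm y)=\mathbf e_1\cos u(x,y)\pm\mathbf e_2\sin u(x,y).\tag{11}$$

It is planar even for Heisenberg spins, and $\theta_x=2u_x$. By compactness and uniqueness, $u$ depends continuously on the couplings, so canting sets in continuously.

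Because $g$ is convex on $[-\pi/2,\pi/2]$, the first sum in (8) does not increase when a pair of functions is replaced by their pointwise minimum and maximum. We use this twice.

First, let $u$ and $u'$ be the minimizers for couplings $K\ge K'$. The replacement gives

$$F_K(\min(u,u'))+F_{K'}(\max(u,u'))\le F_K(u)+F_{K'}(u').$$

Uniqueness then gives $u\le u'$. In particular, $\theta_x$ is nondecreasing in $\lambda$.

Second, for the chain, consider the reflection in the line $x=j+\frac12$ with $1\le j\le n/2$. A bond to the left of this line has a coupling $K_x$ at least as large as that of its image. In each pair of mirror sites, move the smaller value of $u$ to the left. This does not increase $F$, so it leaves $u$ unchanged, and $\theta_j\le\theta_{j+1}$. Uniqueness also gives symmetry under $x\to n+1-x$. This proves (a).

We shall also need that $u\to0$ at infinity. Let $\Gamma_m$ be the path formed by the two sides and the top of the rectangle $|x|\le m$, $\frac12\le y\le m+\frac12$. The bond energies $e_m$ of these disjoint paths are summable, so $me_m\to0$ along a subsequence. On that subsequence the Schwarz inequality and $u_{\pm m}\to0$ give $\epsilon_m\equiv\max_{\Gamma_m}u\to0$. For large $m$, replacing $u$ by $\min(u,\epsilon_m)$ outside $\Gamma_m$ does not increase $F$. Hence $u\le\epsilon_m$ there.

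## III. Critical Bond Strength

### A. Exact criterion

For a real function $h$ on the full lattice with square-summable bond differences, let

$$Q(h)=\sum_{\text{all bonds}}(h_i-h_j)^2-(1+\lambda)\sum_{\pi\text{ bonds}}(h_i-h_j)^2.$$

The energy $H$ equals $\frac12Q$ summed over the spin components. If $Q\ge0$, the ferromagnet is therefore a ground state, and by Section II it is the only one. If $Q(h)<0$ for some $h$, then $\phi=\epsilon h$ has negative energy for small $\epsilon$.

The square-summable gradients form a closed subspace of the bond fields. In Fourier space, the orthogonal projector onto this subspace has the vertical–vertical element

$$\frac{\sin^2(k_y/2)}{\sin^2(k/2)+\sin^2(k_y/2)}.\tag{12}$$

Its average over $k_y$ is $1-\sigma(k)$. The block of the projector on the $n$ π bonds is thus $1-T_n$. The largest possible ratio of the second sum in $Q$ to the first is the norm of this block, which is $1-\kappa_n$. Hence $Q\ge0$ exactly when $(1+\lambda)(1-\kappa_n)\le1$. This is the criterion in (b).

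As a function of $k$, expression (12) is a positive multiple of a Poisson kernel, so $\sigma_l<0$ for $l\ne0$. Also $\sigma_l=O(l^{-2})$, because $\sigma'(k)$ has bounded variation.

### B. One, two and three π bonds

The substitution $t=\cos(k/2)$ in (2) gives

$$\sigma_0=\tfrac12,\qquad\sigma_1=\tfrac12-\tfrac2\pi,\qquad\sigma_2=\tfrac52-\tfrac8\pi.$$

Thus $\lambda_c(1)=1$ and $\lambda_c(2)=\pi/2-1$. These are the values of Refs. [3,4]; the ansatz of Ref. [9] gave $0.563$ for the second. For three bonds,

$$\kappa_3=\sigma_0+\tfrac12\sigma_2-\sqrt{\tfrac14\sigma_2^2+2\sigma_1^2},\qquad\lambda_c(3)=0.393\ldots$$

### C. Long chains

Let $|D|$ be the operator on the real line with Fourier multiplier $|k|$. We use the following known facts [11]. The problem $|D|\Psi=\mu\Psi$ on $(-1,1)$, with $\Psi=0$ outside, has lowest eigenvalue $\mu=1.15777388\ldots$. Its eigenfunction is continuous, even, and positive on $(-1,1)$.

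The leading behavior $\kappa_n\sim\mu/n$ is of the type found by Widom and Parter for extreme Toeplitz eigenvalues [12]. Wszoła [13] has recently approximated all eigenvalues for the pure powers of $|\sin(k/2)|$, but for the lowest one his remainder is as large as the eigenvalue. We need the next order, and show that

$$\kappa_n=\frac{\mu}{L}+O(n^{-5/2}\ln^{3/2}n),\qquad L=n+2^{-1/2}.\tag{13}$$

This is equivalent to (3). The proof has four steps.

(1) We solve the semi-infinite lattice problem.

(2) We find the behavior of $\Psi$ at the end points.

(3) We bound the true eigenvector.

(4) We pair that eigenvector with a trial vector built from (1) and (2).

Approximate eigenvectors made from half-line solutions were used in Refs. [11,13]. Below, $\sigma$ also denotes convolution with the sequence $\sigma_l$.

*Step 1.* With $\zeta=e^{ik}$ and $\rho=3-2\sqrt2$, we have $\sigma(k)=\sqrt\rho\,|1-\zeta|/|1-\rho\zeta|$. A factorization of this kind is familiar from random walks on the slit plane [14]. Define $V_j=0$ for $j\le0$, and

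$$\sum_{j\ge1}V_j\zeta^{j-1}=\Gamma(\tfrac32)\,(1-\zeta)^{-3/2}\left(\frac{1-\rho\zeta}{1-\rho}\right)^{1/2}.$$

The product of this function with $\sigma(k)$ is a constant times $\zeta^{-1}(1-\zeta^{-1})^{-1/2}(1-\rho\zeta^{-1})^{-1/2}$. It is integrable on the circle and contains only negative powers of $\zeta$. Therefore

$$(\sigma V)_j=0\qquad(j\ge1).\tag{14}$$

To justify the multiplication, damp $V_j$ by $e^{-\epsilon j}$ and let $\epsilon\to0$; dominated convergence applies on both sides.

The coefficient of $\zeta^m$ in $\Gamma(\frac32)(1-\zeta)^{-3/2}$ is $\Gamma(m+\frac32)/m!=(m+\frac34)^{1/2}+O(m^{-3/2})$. The remaining factor convolves this with exponentially decaying weights. Their sum is 1 and their first moment is $-\rho/[2(1-\rho)]=-(\sqrt2-1)/4$. Consequently

$$V_j=(x_j)_+^{1/2}+B_j,\qquad x_j=j-1+\delta,\qquad\delta=\tfrac12+\tfrac{\sqrt2}4,\tag{15}$$

where $B_j=O(j^{-3/2})$ for $j\ge1$ and $B_j=0$ for $j\le0$. Note that $L=n-1+2\delta$, so $L-x_j=x_{n+1-j}$.

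*Step 2.* Write $G(t)=\Psi(\cos t)=\sum_{m\text{ odd}}a_m\sin mt$ for $0<t<\pi$. The classical Chebyshev identity states that $|D|$ maps $\sin mt$, extended by zero outside $(-1,1)$, to $m\sin mt/\sin t$ on $(-1,1)$. Hence $ma_m=\mu b_m$, where $b_m$ are the sine coefficients of $G(t)\sin t$.

Starting from $G\in L^2$, this relation places $G$ successively in the Sobolev spaces $H_0^1$, $H^2\cap H^1_0$ and $H^3$ of $(0,\pi)$. Three integrations by parts then give $b_m=O(m^{-3})$, so $a_m=O(m^{-4})$.

In terms of the Bessel functions $\mathcal J_m$, the Fourier transform of $\Psi$ is

$$\hat\Psi(p)=\frac\pi p\sum_{m\text{ odd}}(-1)^{(m-1)/2}\,m\,a_m\,\mathcal J_m(p).$$

Krasikov [15] proved that, for $m\ge1$ and $p>0$,

$$\Big|\mathcal J_m(p)-\sqrt{2/\pi p}\,\cos(p-\tfrac{m\pi}2-\tfrac\pi4)\Big|\le\tfrac54m^2p^{-3/2}.$$

We use this for $m\le p$, and $|\mathcal J_m|\le1$ for $m>p$. With $c_0=\sqrt2\sum ma_m$, we obtain for $p\ge2$

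$$\hat\Psi(p)=c_0\sqrt\pi\,p^{-3/2}\cos(p-\tfrac{3\pi}4)+O(p^{-5/2}\ln p).$$

The first term is exactly the transform of $c_0(1+x)_+^{1/2}+c_0(1-x)_+^{1/2}$.

Now rescale to the interval $(0,L)$. Put $\psi(x)=\Psi(2x/L-1)$, $c_L=c_0\sqrt{2/L}$, and

$$R(x)=\psi(x)-c_L\,x_+^{1/2}-c_L\,(L-x)_+^{1/2}.$$

Then, for all $k\ne0$,

$$|\hat R(k)|\le CL^{-3/2}|k|^{-5/2}\ln(2+L|k|).$$

Since $|D|x_+^{1/2}=0$ for $x>0$, we have $\frac12|D|R=(\mu/L)\psi$ on $(0,L)$. Thus, for $1\le j\le n$,

$$\sum_l\sigma_lR(x_j-l)=\frac\mu L\psi(x_j)+r_j,\qquad r_j=\int_{-\infty}^{\infty}\frac{dk}{2\pi}\Big[\sigma(k)-\frac{|k|}2\Big]\hat R(k)\,e^{ikx_j}.\tag{16}$$

The square roots are again handled by exponential damping.

The bracket in (16) is at most $C\min(|k|^3,|k|)$ in modulus, so the integral converges absolutely. Summing the integrand over shifts of $k$ by multiples of $2\pi$ shows that the lattice Fourier transform of $r_j$ obeys $|\hat r(k)|\le Cn^{-3/2}\ln n$.

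*Step 3.* Let $f$ be the normalized lowest eigenvector of $T_n$, extended by zero. It is positive on $1,\dots,n$, because the off-diagonal entries of $T_n$ are negative. The trial vector $\sin[\pi j/(n+1)]$, the bound $\sigma(k)\le|\sin(k/2)|$ and the Schwarz inequality give $\kappa_n\le\sin[\pi/(2n+2)]\le C/n$.

The signs of the entries also imply that $e^{-nT_n}$ is bounded entrywise by $e^{-n\sigma}$. Since $f=e^{n\kappa_n}e^{-nT_n}f$,

$$f_j\le C\Big(\int_{-\pi}^\pi e^{-2n\sigma(k)}dk\Big)^{1/2}\le Cn^{-1/2}.$$

For a small fixed $\epsilon$, at least half of $\sum f_j^2$ therefore comes from $\epsilon n\le j\le(1-\epsilon)n$. On that range $\psi(x_j)\ge c$, so

$$\langle f,\psi\rangle\equiv\sum_jf_j\,\psi(x_j)\ge c\sqrt n.$$

Finally, use $|\hat f|\le\sqrt n$ for $|k|<1/n$, and the Schwarz inequality with weight $\sigma(k)$ elsewhere. This gives

$$\int_{-\pi}^\pi|\hat f|\,dk\le Cn^{-1/2}+C(\kappa_n\ln n)^{1/2}\le C\Big(\frac{\ln n}{n}\Big)^{1/2}.$$

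*Step 4.* For all integers $j$, define

$$Y_j=R(x_j)+c_L(V_j+V_{n+1-j})=\psi(x_j)+c_L(B_j+B_{n+1-j}).$$

By (14) and (16), $(\sigma Y)_j=(\mu/L)\psi(x_j)+r_j$ for $1\le j\le n$. Split $Y=Y^{\rm in}+Y^{\rm out}$, where $Y^{\rm in}$ is the restriction to $1,\dots,n$. Pairing with $f$ gives

$$\kappa_n\langle f,Y^{\rm in}\rangle=\frac\mu L\langle f,\psi\rangle+\langle f,r\rangle-\langle f,\sigma Y^{\rm out}\rangle.\tag{17}$$

By (15), $\sum|B_j|<\infty$ and $\|Y^{\rm out}\|\le Cn^{-3/2}$. Steps 2 and 3 then give

$$\langle f,Y^{\rm in}\rangle=\langle f,\psi\rangle+O(n^{-1}),\qquad|\langle f,r\rangle|\le Cn^{-2}\ln^{3/2}n,$$

$$|\langle f,\sigma Y^{\rm out}\rangle|\le\sqrt{\kappa_n}\,\|Y^{\rm out}\|\le Cn^{-2}.$$

Dividing (17) by $\langle f,\psi\rangle\ge c\sqrt n$ proves (13), and with it (b).

## IV. Fractional Vortices in Chains of π Bonds

### A. Weak bonds

Let $\lambda=\Lambda/n$. Consider the continuum functional

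$$\mathcal F(v)=\int_{y>0}|\nabla v|^2\,dx\,dy-2\Lambda\int_0^1\sin^2v(x,0)\,dx,\tag{18}$$

where $v(x,0)=0$ outside $(0,1)$. Replacing $v$ by its distance from $\pi\mathbb Z$ leaves $\mathcal F$ unchanged, so we may take $0\le v\le\pi/2$. We claim that $\mathcal F$ has a unique such minimizer $v$, that $E_n\to\mathcal F(v)$, and that $\theta_{\lceil nx\rceil}\to\Theta(x)\equiv2v(x,0)$ in $L^2(0,1)$.

For the upper bound, take a smooth admissible $v$ of bounded support, and sample it at the points $(x/n,y/n)$. The lattice energy converges to $\mathcal F(v)$ as a Riemann sum. The bonds crossing $y=0$ outside the chain contribute only $O(1/n)$. Such functions are dense, so $\limsup E_n\le\inf\mathcal F$.

For the lower bound, $F(u)\le0$ implies

$$\sum g(u_i-u_j)+2\sum_{x\notin[1,n]}\sin^2u_x\le2\Lambda.$$

Cut each plaquette into two triangles and interpolate the vector $(\cos u,\sin u)$ linearly. Move the bottom row to $y=0$ and shrink lengths by a factor $n$. The Dirichlet integral of the result is at most $\sum g(u_i-u_j)$.

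A subsequence therefore converges weakly in $H^1$ on bounded sets, and its boundary values converge strongly in $L^2$ on bounded intervals. The limit has unit length and nonnegative components, so it equals $(\cos v,\sin v)$ for some $v$. The displayed bound forces $v(x,0)=0$ outside $(0,1)$. Lower semicontinuity gives $\liminf E_n\ge\mathcal F(v)$, so $v$ is a minimizer.

Any minimizer is harmonic, and hence less than $\pi/2$ for $y>0$. The argument of Eq. (10) applies, with $|\nabla|\mathbf A||\le|\nabla\mathbf A|$ and its analog for $\mathbf B$ replacing the bond inequality. It shows that two minimizers have a constant ratio of cosines, which is 1 by the boundary condition. This proves the claim.

The Euler–Lagrange equation of (18) is

$$|D|\Theta=2\Lambda\sin\Theta\ \text{ on }(0,1),\qquad\Theta=0\ \text{ elsewhere}.\tag{19}$$

The lowest eigenvalue of $|D|$ on $(0,1)$ is $2\mu$. Since $\sin^2v\le v^2$, with equality to leading order for small $v$, the minimizer is nonzero exactly when $\Lambda>\mu$.

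Integrating the Poisson formula by parts gives

$$v(z)=\int\arg(z-t)\,dq(t),\qquad dq=-\frac{d\Theta}{2\pi}.\tag{20}$$

This is a superposition of fractional vortices. By (a), $\Theta$ is monotone on each half of the chain. The charges thus have one sign on each half, with total magnitude at most $\frac12$. A jump in $\Theta$ would make (18) infinite, so there are no point charges. This proves (c).

### B. Bonds of fixed strength

Now fix $\lambda$ and $\alpha$; the constants may depend on both. It is convenient to add $2\lambda n$ to $F$, so that all terms are nonnegative:

$$W(u)=\sum g(u_i-u_j)+2\sum_{x\notin[1,n]}\sin^2u_x+2\lambda\sum_{x=1}^n\cos^2u_x.$$

We proceed in four steps.

(1) We control $u$ on the bottom row.

(2) We compare $u$ with $U$ by a maximum principle.

(3) We sharpen that comparison on the chain.

(4) We obtain the energy by removing a column of sites.

*Step 1.* Take a site $(x,\frac12)$ with large $d$, and let $r$ be the distance from it. Put

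$$\chi=\frac\pi2\min\Big[1,\frac{\ln(1+r)}{\ln(d/2)}\Big].$$

The total bond energy of $\chi$ is at most $C/\ln d$.

If $x$ is off the chain, replace $u$ by $\min(u,\chi)$. Each bond energy rises by at most that of $\chi$. No boundary term rises, and the one at $x$ drops to zero. Minimality therefore gives $2\sin^2u_x\le C/\ln d$. If $x$ is on the chain, the competitor $\max(u,\frac\pi2-\chi)$ gives $2\lambda\cos^2u_x\le C/\ln d$ in the same way.

Hence there is a $d_0$, independent of $n$, such that for $d\ge d_0$

$$u_x\le\pi/8\ \text{ off the chain},\qquad u_x\ge3\pi/8\ \text{ on the chain}.\tag{21}$$

*Step 2.* Suppose that a smooth function $v$ obeys $|\nabla^kv|\le Cd^{-k}$ for $1\le k\le4$ near a site $i$. Taylor expansion, with opposite bonds paired, gives

$$\mathcal N_i(v)=\begin{cases}-\Delta v+O(d^{-4}),&y>\frac12,\\-\partial_yv+O(d^{-2}),&y=\frac12.\end{cases}\tag{22}$$

Also, for large $d$, we have $\mathcal N_i(u)\ge\mathcal N_i(v)$ at any maximum of $u-v$. This holds because the sine is increasing on $[-\pi/2,\pi/2]$.

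Let $(r_\pm,\eta_\pm)$ be polar coordinates about $z_\pm$. Choose $\beta$ with $\alpha<\beta<1$, and put

$$P=\sum_\pm r_\pm^{-\alpha}\cos[\beta(\eta_\pm-\pi/2)].$$

In the upper half plane, $cd^{-\alpha}\le P\le Cd^{-\alpha}$ and $-\Delta P\ge cd^{-\alpha-2}$.

Choose $A$ proportional to $d_0^\alpha$ so that $AP\ge\pi/2$ wherever $d\le d_0$, and set $v=U+AP$. For $d\ge d_0$, the derivative bounds on $v$ hold with constants independent of $d_0$. We may therefore enlarge $d_0$ as needed.

Suppose that $u-v$ is positive somewhere. It vanishes at infinity, so it has a positive maximum, necessarily at a site with $d>d_0$. There are three cases.

- If $y>\frac12$, then $0=\mathcal N_i(u)\ge cAd^{-\alpha-2}-Cd^{-4}>0$.
- If the site is in the bottom row and on the chain, then $u>v\ge\pi/2-C/d+cAd^{-\alpha}>\pi/2$.
- If it is in the bottom row and off the chain, then (21) gives $\sin2u\ge u>cAd^{-\alpha}$. Hence $0=\mathcal N_i(u)+\sin2u\ge-C/d+cAd^{-\alpha}>0$.

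Each case is a contradiction, so $u\le U+AP$. The same argument applied to $\pi/2-u$, with the chain and its complement exchanged, gives $u\ge U-AP$. This proves (4).

*Step 3.* Take a site $(x_0,\frac12)$ on the chain, at a large distance $\ell$ from the nearer end. Put $h=y-\frac12$, and consider the box $|x-x_0|\le\ell/2$, $0\le h\le\ell/2$. Define

$$\tilde U(x,y)=U\Big(x,\,h+\frac1{2\lambda}\Big),\qquad I(x)=-\partial_yU(x,0^+)=\frac{n}{2(x-\frac12)(n+\frac12-x)}.$$

On the bottom of the box, $\pi/2-\tilde U=I/2\lambda+O(\ell^{-2})$. By (22), it follows that $\mathcal N(\tilde U)-\lambda\sin2\tilde U=O(\ell^{-2})$ there.

Now let

$$v_\pm=\tilde U\pm A'\ell^{-\alpha}Z,\qquad Z=\frac{(x-x_0)^2}{\ell^2}+\frac{2h}{\ell}\Big(1-\frac h\ell\Big)+\frac{3}{\lambda\ell}.$$

On the sides and top of the box, $Z\ge1/5$. By (4), a fixed $A'$ therefore ensures $v_-\le u\le v_+$ there. In the interior,

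$$\pm\mathcal N(v_\pm)=2A'\ell^{-2-\alpha}+O(\ell^{-4})>0.$$

The function $-\lambda\sin2v$ has slope at least $\lambda$ for $|v-\pi/2|\le\pi/6$. On the bottom, this gives

$$\pm[\mathcal N(v_\pm)-\lambda\sin2v_\pm]\ge A'\ell^{-\alpha}(\lambda Z-2/\ell)-C\ell^{-2}>0.$$

A positive maximum of $u-v_+$ or of $v_--u$ in the box would now contradict (9). On the bottom row this uses (21), which keeps $u$ in the range where $-\lambda\sin2v$ is increasing. Thus $|u-\tilde U|\le C\ell^{-1-\alpha}$ at $(x_0,\frac12)$, which is (5).

*Step 4.* Let $W_n=E_n+2\lambda n$. Use $U$ as a trial function. Since $|\nabla U|=n/(2r_+r_-)$, each end contributes $\frac\pi4\ln n+O(1)$ to the bond energy. Replacing the sum by an integral costs $\sum O(d^{-3})$, and the boundary terms are $\sum_xO(d^{-2})$. Both are bounded, so

$$W_n\le\tfrac\pi2\ln n+C.\tag{23}$$

Next, take the ground state for $n+1$ bonds, delete a central column of sites, and close the gap. By the symmetry of the ground state, either the two neighboring columns coincide or the deleted column coincides with one of them. The horizontal bond energy therefore does not increase. The result is a trial state for $n$ bonds, so

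$$W_{n+1}-W_n\ge\sum_yg(\nabla_yu)\ge\sum_yg(\nabla_yU)+\sum_yg'(\nabla_yU)\,\nabla_y(u-U).$$

Here $\nabla_y$ is the difference along the deleted column, $U$ refers to the longer chain, and the second inequality is the convexity of $g$.

The first sum on the right equals

$$\int_0^\infty\Big[\frac{n/2}{y^2+n^2/4}\Big]^2dy+O(n^{-2})=\frac{\pi}{2n}+O(n^{-2}).$$

Along the column, $\nabla_yU$ is monotone and of order $1/n$. Summation by parts and (4) bound the second sum by $Cn^{-1-\alpha}$.

The increments of $W_n-\frac\pi2\ln n$ are thus at least $-Cn^{-1-\alpha}$, which is summable. By (23) this sequence is bounded above, so it converges. This proves (6) and completes (d).

### C. A bound valid in both regimes

The two limits are connected by an estimate that is uniform in $n$ and $\lambda$. For $\lambda n\ge2$, use the trial function $\min(1,\lambda d)\,U$, reset to $\pi/2$ at the chain sites with $\lambda d\ge1$. The regions $\lambda d<1$ and the boundary terms contribute $O(1)$, and the rest contributes $O(\ln\lambda n)$. For $\lambda n<2$, use $u=0$.

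In both cases $W_n\le C\ln(2+\lambda n)$ with an absolute constant $C$. The central bond angle $\theta_{\rm mid}$ is the largest one on the chain, so

$$\cos^2(\theta_{\rm mid}/2)\le C\,\frac{\ln(2+\lambda n)}{\lambda n}.\tag{24}$$

## V. Summary and Possible Significance

Folding the lattice along the defect line turns this frustrated problem into a convex one. This identifies the global minimum for every chain length and bond strength, and shows that linear instability gives the true threshold. The constant $1.16$ of Ref. [9] is the eigenvalue $\mu$, and the lattice lengthens the chain by $2^{-1/2}$ spacings in Eq. (13). The fractional-vortex picture of Ref. [9] becomes exact for long chains. The charge is spread along the chain when $\lambda n$ stays bounded, and collects into two half vortices when $\lambda$ is fixed. We have not obtained closed forms for $\varepsilon(\lambda)$ or for the solution of (19).

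Reference [9] was motivated by observations of fractional flux at grain boundaries in high-$T_c$ films [16]. It associates a flux $\Phi_0\theta/2\pi$ with a loop that surrounds one end of the chain and crosses it at a bond of angle $\theta$. For a loop through the middle of the chain, Eq. (5) gives at fixed $\lambda$

$$\frac{\theta_{\rm mid}}{2\pi}=\frac12-\frac1{\pi\lambda n}+O(n^{-1-\alpha}).$$

This quantity vanishes for $\lambda\le\lambda_c$, and by (24) it tends to $\frac12$ whenever $\lambda n\to\infty$. Within the model, a fraction well separated from both $0$ and $\frac12$ therefore requires $\lambda n$ to be of order one. The identification with magnetic flux is heuristic, since Eq. (1) omits screening. The statements about phases and energies do not depend on it.

## References

[1] M. Sigrist and T. M. Rice, Rev. Mod. Phys. **67**, 503 (1995).

[2] J. Villain, J. Phys. C **10**, 4793 (1977).

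[3] G. N. Parker and W. M. Saslow, Phys. Rev. B **38**, 11718 (1988).

[4] J. Vannimenus, S. Kirkpatrick, F. D. M. Haldane, and C. Jayaprakash, Phys. Rev. B **39**, 4634 (1989).

[5] P. Gawiec and D. R. Grempel, Phys. Rev. B **44**, 2613 (1991); A. Scaramucci *et al.*, arXiv:1610.00784; J. Niedda, A. Coraggio, G. Bracci-Testasecca, and A. Scardicchio, arXiv:2607.20036.

[6] T. Kato and M. Imada, J. Phys. Soc. Jpn. **66**, 1445 (1997); A. Zenchuk and E. Goldobin, arXiv:nlin/0304053.

[7] X. Cabré and J. Solà-Morales, Commun. Pure Appl. Math. **58**, 1678 (2005); M. Kurzke, Calc. Var. **26**, 1 (2006).

[8] R. Badal, M. Cicalese, L. De Luca, and M. Ponsiglione, arXiv:1612.03128.

[9] R. V. Kulkarni, E. Almaas, K. D. Fisher, and D. Stroud, *Fractional vortices in the XY model with π bonds*, arXiv:cond-mat/0008471.

[10] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986); E. Sandier and I. Shafrir, Calc. Var. **2**, 113 (1994).

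[11] R. Bañuelos and T. Kulczycki, J. Funct. Anal. **211**, 355 (2004); T. Kulczycki, M. Kwaśnicki, J. Małecki, and A. Stós, Proc. London Math. Soc. **101**, 589 (2010).

[12] H. Widom, Trans. Amer. Math. Soc. **100**, 252 (1961); S. V. Parter, *ibid.* **100**, 263 (1961).

[13] J. Wszoła, arXiv:2610.01498.

[14] M. Bousquet-Mélou and G. Schaeffer, Probab. Theory Relat. Fields **124**, 305 (2002).

[15] I. Krasikov, arXiv:1107.2007.

[16] J. R. Kirtley *et al.*, Phys. Rev. B **51**, R12057 (1995).
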